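\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\on}[1]{\operatorname{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\title[Cohomological varieties and powers of linear forms]{Cohomological varieties of affine vertex operator algebras and powers of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cohomological variety of a vertex operator algebra is defined from the Yoneda algebra of its $C_2$-algebra. Caradot, Jiang and Lin proved that, for a simple affine vertex operator algebra of integer level $k\geq 2$, it contains an affine space whose dimension is that of the irreducible module of highest weight $(k+1)\theta$. In this article, we give a short and elementary proof of their theorem. The relations of the $C_2$-algebra can be chosen to be $(k+1)$-st powers of linear forms, and this reduces the problem to the algebra $\cc[z]/\langle z^{k+1}\rangle$. No resolution over the $C_2$-algebra is constructed, and no structure theory of its Yoneda algebra is used.
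\end{abstract}

\maketitle

\section{Introduction}

To a vertex operator algebra $V$ corresponds a commutative algebra $R(V)=V/C_2(V)$, introduced by Zhu (\cite{Zhu}). For the simple affine vertex operator algebra $L_{\hat\g}(k,0)$ with $k$ a positive integer, the spectrum of this algebra has only one point. Caradot, Jiang and Lin (\cite{CJL}) obtained a finer invariant, the cohomological scheme, from the largest commutative quotient of the Yoneda algebra $\on{Ext}^*_{R(V)}(\cc,\cc)$. They showed that for $k\geq 2$ the cohomological scheme of $L_{\hat\g}(k,0)$ contains a large affine space. The purpose of this article is to simplify the proof of that result.

The argument of \cite{CJL} writes $R(V)$ as a quotient of a complete intersection, builds compatible Tate resolutions (\cite{Tate}) over the two rings, computes the Yoneda products for the complete intersection by lifting cocycles, and then analyses the $2$-cycles over $R(V)$ to find which classes come from $R(V)$. One can also deduce the result from the theory of the homotopy Lie algebra $\pi^*$ of a local ring (see \cite{Sjodin}, \cite[Section 10]{Avramov}, and the recent treatment \cite{Caradot-Lin}). That deduction is brief, but it relies on the theorem that the Yoneda algebra is the enveloping algebra of $\pi^*$, together with the determination of $\pi^2$ and of the bracket on $\pi^1$. Both methods apply to arbitrary homogeneous relations of degree at least $3$.

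We use instead a special feature of $R=R(L_{\hat\g}(k,0))$. Set $d=k+1$. The relations of $R$, as a quotient of $\on{Sym}(\g)$, have a basis of pure powers $e_1^d,\dots,e_N^d$ with $e_i\in\g$. If $T=\cc[z]/\langle z^d\rangle$, we therefore have homomorphisms
\[
T^{\otimes N}\longrightarrow R\longrightarrow T,
\]
the first given by the $e_i$ and the second by any $\xi\in\g^*$. The first sends the Yoneda algebra of $R$ to a polynomial algebra $\cc[\beta_1,\dots,\beta_N]$. The second shows that the image contains $\sum_i\xi(e_i)^d\beta_i$. As the $e_i^d$ are linearly independent, these elements span all the linear forms in the $\beta_i$, which proves the theorem. The only homological tools are functoriality, the K\"unneth formula, and the periodic resolution over $T$.

The idea of restricting cohomology to a complete intersection is taken from \cite{CJL}. The use of truncated polynomial algebras generated by linear forms goes back to Carlson's rank varieties (\cite{Carlson}), where the analogous formula with $p$-th powers occurs; see \cite{Pevtsova-Witherspoon} for truncated polynomial algebras in other characteristics. What we add is the choice of pure powers as relations, and the use of maps both into and out of $R$.

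In Section~\ref{sec:def} we fix the definitions and state the two textbook properties of Ext algebras that are needed. In Section~\ref{sec:ext} we construct a polynomial quotient of the Ext algebra of a commutative algebra whose relations include powers of linear forms. In Section~\ref{sec:affine} we apply this to affine vertex operator algebras and obtain the main theorem of \cite{CJL}:

\begin{theorem*}
For every finite dimensional simple complex Lie algebra $\g$ and every integer $k\geq 2$, the affine space $\mathbb A^{N_k}$ is a closed subscheme of the cohomological scheme of $L_{\hat\g}(k,0)$, where
\begin{equation}\label{eq:Nk}
N_k=\prod_{\alpha\in\Phi^+}\Big((k+1)\frac{(\theta,\alpha)}{(\rho,\alpha)}+1\Big).
\end{equation}
\end{theorem*}

Here $\Phi^+$ denotes the set of positive roots, $\theta$ the highest root, and $\rho$ half the sum of the positive roots.

\section{Ext algebras and the cohomological scheme}\label{sec:def}

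All algebras are over $\cc$. For an augmented algebra $A\to\cc$, we write $H^*(A)=\on{Ext}^*_A(\cc,\cc)$, equipped with the Yoneda product. We will use the following standard facts.

\smallskip
\noindent\textbf{Functoriality} (\cite[Chapter III]{MacLane}). A homomorphism $\varphi:A\to B$ of augmented algebras induces, by restriction of scalars, a homomorphism of graded algebras $\varphi^\#:H^*(B)\to H^*(A)$, and $(\psi\varphi)^\#=\varphi^\#\psi^\#$. If $P$ and $Q$ are projective resolutions of $\cc$ over $A$ and $B$ respectively, then $\varphi^\#$ is given by composition with any $A$-linear chain map $P\to Q$ lifting $\on{id}_\cc$.

\smallskip
\noindent\textbf{K\"unneth formula} (\cite[VIII.4]{MacLane}, \cite[Theorem 3.7]{Bergh-Oppermann}). Let $A$ be a finite dimensional augmented algebra, and let $p_i:A^{\otimes N}\to A$ apply the augmentation to all factors except the $i$-th. Then
\[
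H^*(A)^{\otimes N}\longrightarrow H^*(A^{\otimes N}),\qquad u_1\otimes\dots\otimes u_N\longmapsto p_1^\#(u_1)\cdots p_N^\#(u_N),
\]
is an isomorphism of graded algebras, where the product on the left follows the Koszul sign rule.

\smallskip
Now let $V=\bigoplus_{n\geq0}V_n$ be a vertex operator algebra with $V_0=\cc\mathbf 1$, and let $C_2(V)$ be the span of the vectors $a_{-2}b$ for $a,b\in V$. The quotient $R(V)=V/C_2(V)$ is a commutative algebra for the product $\bar a\,\bar b=\overline{a_{-1}b}$ (\cite{Zhu}). It inherits the grading of $V$, and the projection to degree $0$ is an augmentation. For an algebra $E$, let $E^{ab}$ be its quotient by the two-sided ideal generated by all $uv-vu$.

\begin{definition}[\cite{CJL}]
The \textbf{cohomological scheme} and the \textbf{cohomological variety} of $V$ are
\[
\widetilde X^!_V=\on{Spec}\big(H^*(R(V))^{ab}\big)\quad\text{and}\quad X^!_V=\on{Max}\big(H^*(R(V))^{ab}\big).
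\]
\end{definition}

In \cite{CJL}, $E^{ab}$ is introduced as the inverse limit of the commutative quotients of $E$. This is the same algebra, since the quotient above is the largest one.

\section{Polynomial quotients of Ext algebras}\label{sec:ext}

\subsection{Truncated polynomial algebras}
Fix an integer $d\geq3$ and set $T=\cc[z]/\langle z^d\rangle$. For $c\in\cc$, let $s_c$ be the endomorphism of $T$ with $s_c(z)=cz$. The next lemma is classical, and we include its proof.

\begin{lemma}\label{lem:T}
Each $H^n(T)$ is one dimensional. If $\beta$ spans $H^2(T)$, then:
\begin{enumerate}
\item $\beta^m$ spans $H^{2m}(T)$ for all $m\geq 0$;
\item $s_c^\#(\beta)=c^d\beta$ for all $c\in\cc$;
\item the product of two classes of odd degree is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
A free resolution $P$ of $\cc$ is
\[
\cdots\xrightarrow{\ z^{d-1}\ }T\xrightarrow{\ z\ }T\xrightarrow{\ z^{d-1}\ }T\xrightarrow{\ z\ }T\longrightarrow\cc\longrightarrow0.
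\]
The differential of $\on{Hom}_T(P,\cc)$ vanishes, so $H^n(T)$ has as a basis the augmentation $\epsilon_n:P_n=T\to\cc$. We may take $\beta=\epsilon_2$. It is lifted by the identity maps $P_{n+2}\to P_n$, so $\epsilon_n\beta=\epsilon_{n+2}$. This gives (1).

Set $w(2m)=md$ and $w(2m+1)=md+1$. The differential $P_n\to P_{n-1}$ is multiplication by $z^{w(n)-w(n-1)}$. Hence the maps $c^{w(n)}s_c:P_n\to P_n$ form a chain map lifting $\on{id}_\cc$, which is $T$-linear when the target is restricted along $s_c$. Thus $s_c^\#(\epsilon_n)=c^{w(n)}\epsilon_n$, and the case $n=2$ is (2).

If $n$ and $n'$ are odd, then $w(n+n')=w(n)+w(n')+d-2$. The algebra homomorphism $s_2^\#$ multiplies $\epsilon_n\epsilon_{n'}$ both by $2^{w(n)+w(n')}$ and by $2^{w(n+n')}$. These numbers differ because $d\neq2$, and (3) follows.
\end{proof}

By the lemma, the odd part of $H^*(T)$ is an ideal with quotient $\cc[\beta]$. Taking this quotient in each factor of the K\"unneth formula, we get a homomorphism of graded algebras
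\[
q:H^*(T^{\otimes N})\longrightarrow\cc[\beta_1,\dots,\beta_N],\qquad\deg\beta_i=2,
\]
which sends $p_i^\#(\beta)$ to $\beta_i$ and $p_i^\#(\epsilon_1)$ to $0$. In degree $2$, it is computed by the inclusions $\iota_i:T\to T^{\otimes N}$ of the factors:
\begin{equation}\label{eq:q}
\text{if } u\in H^2(T^{\otimes N}) \text{ and } \iota_i^\#(u)=c_i\beta \text{ for all } i, \text{ then } q(u)=\sum_{i=1}^Nc_i\beta_i.
\end{equation}
Indeed, $H^2(T^{\otimes N})$ has a basis consisting of the $p_j^\#(\beta)$ and the $p_j^\#(\epsilon_1)p_l^\#(\epsilon_1)$ with $j<l$. On these elements \eqref{eq:q} holds because $p_j\iota_i$ is the identity for $j=i$, while for $j\neq i$ it factors through $\cc$ and so induces zero in positive degrees.

\subsection{Relations which are powers of linear forms}

\begin{proposition}\label{prop:powers}
Let $U$ be a finite dimensional vector space, $d\geq 3$, and $R=\on{Sym}(U)/I$ for an ideal $I\subseteq\on{Sym}^{\geq d}(U)$. Suppose that $I$ contains linearly independent elements $e_1^d,\dots,e_N^d$ with $e_i\in U$. Then there is a surjective homomorphism of graded algebras
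\[
H^*(R)\longrightarrow\cc[\beta_1,\dots,\beta_N].
\]
\end{proposition}

\begin{proof}
Since $R$ is commutative and $e_i^d\in I$, there is a homomorphism $\varphi:T^{\otimes N}\to R$ such that $\varphi\iota_i(z)$ is the class of $e_i$ for each $i$. We show that $q\varphi^\#$ is surjective.

Let $\xi\in U^*$. Since $I\subseteq\on{Sym}^{\geq d}(U)$, the assignment $x\mapsto\xi(x)z$ for $x\in U$ defines a homomorphism $\psi_\xi:R\to T$. The composition
\[
T\xrightarrow{\ \iota_i\ }T^{\otimes N}\xrightarrow{\ \varphi\ }R\xrightarrow{\ \psi_\xi\ }T
\]
is $s_{\xi(e_i)}$. So Lemma~\ref{lem:T}(2) gives $\iota_i^\#\varphi^\#\psi_\xi^\#(\beta)=\xi(e_i)^d\beta$, and by \eqref{eq:q},
\[
q\varphi^\#\big(\psi_\xi^\#(\beta)\big)=\sum_{i=1}^N\xi(e_i)^d\,\beta_i.
\]
As $\xi$ varies, the vectors $(\xi(e_1)^d,\dots,\xi(e_N)^d)$ span $\cc^N$. Otherwise some nontrivial combination $\sum_ia_ie_i^d$ would vanish as a polynomial function on $U^*$, contrary to linear independence. Hence the image of the algebra homomorphism $q\varphi^\#$ contains every $\beta_i$.
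\end{proof}

\section{The cohomological varieties of simple affine VOAs}\label{sec:affine}

Let $\g$ be a finite dimensional simple Lie algebra, with its invariant form normalised by $(\theta,\theta)=2$, and let $e_\theta$ be a root vector for $\theta$. Let $\hat\g=\g[t,t^{-1}]\oplus\cc K$ be the affine Lie algebra, and write $x(n)=x\otimes t^n$. For a positive integer $k$, the vertex operator algebra $V_{\hat\g}(k,0)$ is the $\hat\g$-module induced from the line $\cc\mathbf 1$, on which $\g[t]$ acts by $0$ and $K$ by $k$. The operator $x(n)$ has degree $-n$. The quotient of $V_{\hat\g}(k,0)$ by its maximal proper submodule $J$ is $L_{\hat\g}(k,0)$. We recall two standard facts.

\begin{itemize}
\item[(a)] The map sending $x_1\cdots x_r$ to the class of $x_1(-1)\cdots x_r(-1)\mathbf 1$ is an isomorphism of graded algebras $\on{Sym}(\g)\to R(V_{\hat\g}(k,0))$. Under it, the operators $x(0)$ induce the adjoint action of $\g$ (see \cite{Dong-Li-Mason}).
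\item[(b)] The $\hat\g$-module $J$ is generated by $v=e_\theta(-1)^{k+1}\mathbf 1$, and $x(n)v=0$ for all $x\in\g$ and $n\geq1$ (\cite[Section 3]{Frenkel-Zhu}, \cite[Section 6.6]{Lepowsky-Li}).
\end{itemize}

They lead to a well-known presentation of $R(L_{\hat\g}(k,0))$ (cf. \cite{Feigin-Littelmann, CJL}). We prove the part of it that is needed, in a form suited to Proposition~\ref{prop:powers}.

\begin{lemma}\label{lem:affine}
Set $d=k+1$. Then $R(L_{\hat\g}(k,0))\cong\on{Sym}(\g)/I$, where the ideal $I$ is contained in $\on{Sym}^{\geq d}(\g)$ and contains $N_k$ linearly independent $d$-th powers of elements of $\g$.
\end{lemma}

\begin{proof}
The subspace $C_2(L_{\hat\g}(k,0))$ is the image of $C_2(V_{\hat\g}(k,0))$. So by (a) the isomorphism holds with $I$ the image of $J$ in $\on{Sym}(\g)$. By (b) and the PBW theorem, $J=U(t^{-1}\g[t^{-1}])\,U(\g)\,v$ lies in degrees at least $d$, and so does $I$.

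The ideal $I$ contains the image $W=U(\g)\cdot e_\theta^d\subseteq\on{Sym}^d(\g)$ of $U(\g)v$. This is a finite dimensional highest weight module of highest weight $d\theta$. It is thus irreducible, and Weyl's dimension formula gives
\[
\dim W=\prod_{\alpha\in\Phi^+}\frac{(d\theta+\rho,\alpha)}{(\rho,\alpha)}=N_k.
\]
Let $G$ be the adjoint group of $\g$. As $G$ is connected, a subspace of $\on{Sym}^d(\g)$ is $G$-stable if and only if it is $\g$-stable. Therefore $W$ is spanned by the elements $\sigma(e_\theta^d)=(\sigma e_\theta)^d$ with $\sigma\in G$, and we choose a basis among them.
\end{proof}

\begin{theorem}\label{thm:main}
For every integer $k\geq2$, there is a closed immersion $\mathbb A^{N_k}\hookrightarrow\widetilde X^!_{L_{\hat\g}(k,0)}$, with $N_k$ given by \eqref{eq:Nk}. It induces a closed embedding $\cc^{N_k}\hookrightarrow X^!_{L_{\hat\g}(k,0)}$.
\end{theorem}

\begin{proof}
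Set $R=R(L_{\hat\g}(k,0))$. Since $d=k+1\geq3$, Lemma~\ref{lem:affine} and Proposition~\ref{prop:powers} give a surjective algebra homomorphism $H^*(R)\to\cc[\beta_1,\dots,\beta_{N_k}]$. Its target is commutative, so it factors through $H^*(R)^{ab}$. Passing to prime ideals and to maximal ideals gives the two assertions.
\end{proof}

\begin{remarks}
(1) The hypothesis $k\geq2$ is needed only for Lemma~\ref{lem:T}(3). For $d=2$, the class $\epsilon_1^2$ spans $H^2(T)$, and the odd part of $H^*(T)$ is not an ideal.

(2) Proposition~\ref{prop:powers} counts only those relations which are powers of linear forms. This loses nothing for $L_{\hat\g}(k,0)$. For general homogeneous ideals, which are not considered here, we refer to \cite[Section 4]{CJL}.
\end{remarks}

\end{document}
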